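\documentclass{llncs}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\done}{\hspace*{\fill}\qed}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1\ }}

\begin{document}

\title{Tight Bounds on Token Forwarding in Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We determine how many rounds a centralized token-forwarding algorithm needs to deliver $k=n^{\Theta(1)}$ tokens to all $n$ nodes of a network whose topology is chosen in each round by a strongly adaptive adversary.

If each message holds $b$ tokens and the network is $T$-interval connected, then for all constants $b$ and $T$ the answer is $\Theta(nk/\log^{bT}n)$. For $b=T=1$, this shows that the lower bound of Dutta et al.\ is optimal. For $bT\geq2$, it disproves the lower bounds $\Omega(nk/(b^2\log n\log\log n))$ and $\Omega(nk/(T^2\log n))$ stated by Haeupler and Kuhn. For arbitrary $m=bT$, we show that the best possible speed-up over $nk$ rounds is $\min_d n^{1/d}\binom{m+d}{d}$, up to a factor polynomial in $m$ and $\log n$. When $m$ is superpolylogarithmic and subpolynomial in $n$, this speed-up is $\exp((2+o(1))\sqrt{\ln n\ln m})$. Finally, for networks that are $c$-vertex connected in each round, we raise the lower bound $\Omega(nk/(c\log^{3/2}n))$ of Haeupler and Kuhn to $\Omega(nk/(c\log n))$, and we match it for all $c\leq n^{1-\Omega(1)}$.
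\end{abstract}

\section{Introduction}

Mobile and peer-to-peer systems have to spread information over links that appear and disappear while a protocol is running. A standard worst-case model of such systems is due to Kuhn, Lynch, and Oshman \cite{KLO}. It has a fixed set of $n$ nodes, and in each synchronous round an adversary joins them by a connected graph of its choice. The basic task is token dissemination: $k$ tokens, each known to some node, must reach every node. A \emph{token-forwarding} algorithm may store, copy, and broadcast tokens, but it may not encode them.

With one token per message, flooding the tokens one at a time takes $O(nk)$ rounds. Dutta et al.\ \cite{DPRSV} proved that $\Omega(nk/\log n)$ rounds are needed, even if a central scheduler chooses all messages. Haeupler and Kuhn \cite{HK} asked how much larger messages and better connectivity can help. They stated the lower bounds $\Omega(nk/(b^2\log n\log\log n))$ for messages of $b$ tokens, $\Omega(nk/(T^2\log n))$ for $T$-interval connected networks, and $\Omega(nk/(c\log^{3/2}n))$ for $c$-vertex connected networks.

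We show that the first two of these bounds are false, we find the correct ones, and we sharpen the third to the optimal order. As in \cite{HK}, algorithms are centralized and the adversary is strongly adaptive. We assume that $k$ and $n$ are polynomially related. The results are as follows, and Table~\ref{table} compares them with earlier work.

\paragraph{Multiple Tokens per Round:}
For every constant $b\geq1$, the round complexity is $\Theta(nk/\log^bn)$ (Theorems~\ref{thm:lbconst}, \ref{thm:ubone}, and~\ref{thm:ubconst}). Thus flooding is not optimal even for $b=1$, and each further token in a message saves another logarithmic factor. To describe larger messages, let
\begin{equation}\label{eq:F}
F(m):=\min_{1\leq d\leq\ln n}\ n^{1/d}\binom{m+d}{d},
\end{equation}
where $d$ is an integer. For every $b$, the complexity is $nk/F(b)$ up to a factor $(b\log n)^{O(1)}$ (Theorems~\ref{thm:lbgeneral} and~\ref{thm:ubgeneral}). If $b=n^{o(1)}$ and $\log b=\omega(\log\log n)$, this is
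\[
nk\cdot\exp\big(-(2+o(1))\sqrt{\ln n\,\ln b}\big).
\]
If $b=n^\alpha$, it is $nk/n^{2\sqrt\alpha\pm O(\alpha)}$.

\paragraph{Interval Connectivity:}
Stability over time is worth as much as message size. In a $T$-interval connected network, all the bounds above hold with $bT$ in place of $b$. The upper bounds follow by a direct simulation. The lower bound for growing $T$ needs a new adversary, because nodes can learn and then forward tokens while the adversary is committed to keeping their edges.

\paragraph{Vertex Connectivity:}
Suppose that messages hold one token and that the graph of each round is $c$-vertex connected. Then $\Omega(nk/(c\log n))$ rounds are needed for all $c\leq n/5$ (Theorem~\ref{thm:lbconn}), and $O(nk/(c\log n))$ rounds suffice for all $c\leq n^{1-\Omega(1)}$ (Theorem~\ref{thm:ubone}).

\medskip
For growing $bT$, we do not remove the factor $(bT\log n)^{O(1)}$, so the exact exponent for $bT=n^\alpha$ remains open. Our algorithms use the global state, and we do not bound their computation time.

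\section{Related Work}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c|}\hline
 & \ Upper bound \cite{KLO}\ & \ Earlier lower bound\ & \ This paper\ \\ \hline\hline
always connected & $O(nk)$ & $\Omega(\frac{nk}{\log n})$ \cite{DPRSV} & $\Theta(\frac{nk}{\log n})$\\ \hline
always $c$-connected & $O(\frac{nk}{c})$ & $\Omega(\frac{nk}{c\log^{3/2}n})$, $\Omega(\frac{nk}{c^2\log n})$ \cite{HK} & $\Theta(\frac{nk}{c\log n})$\\ \hline
$b$ tokens per message & $O(\frac{nk}{b})$ & $\Omega(\frac{nk}{b^2\log n\log\log n})^\dagger$ \cite{HK} & \ $\Theta(\frac{nk}{\log^bn})$ for constant $b$\ \\ \hline
$T$-interval connected & $O(n+\frac{nk}{T})$ & $\Omega(\frac{nk}{T^2\log n})^\dagger$ \cite{HK} & \ $\Theta(\frac{nk}{\log^Tn})$ for constant $T$\ \\ \hline
arbitrary $m=bT$ & $O(n+\frac{nk}{m})$ & & $\frac{nk}{F(m)}(m\log n)^{\pm O(1)}$\\ \hline
\end{tabular}\\[1mm]
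\caption{Round complexity of token forwarding for $k=n^{\Theta(1)}$ and $c\leq n^{1-\Omega(1)}$. The algorithms in the first column are distributed and ours are centralized. Bounds marked $\dagger$ are disproved here.}
\label{table}
\end{table}

Kuhn, Lynch, and Oshman \cite{KLO} introduced interval connectivity and gave the algorithms behind the first column of Table~\ref{table}. They proved an $\Omega(n\log k)$ lower bound for centralized token forwarding, using the notion of a free edge. They also proved an $\Omega(nk)$ bound for the restricted class of knowledge-based algorithms, to which ours do not belong. Dutta et al.\ \cite{DPRSV} added the idea of giving every node a random set of tokens at the start. Our lower bounds use this idea in the potential-function form of \cite{HK}, which is the closest earlier work. Theorems~4 and~5 of \cite{HK} rest on Lemma~2 of that paper, and Section~\ref{sec:technique} explains why this lemma fails. The results of \cite{HK} on vertex connectivity and on partial dissemination do not use it.

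Faster dissemination is possible with network coding. It takes $O(n+k)$ rounds if the coding coefficients are free \cite{Haeupler}, and Haeupler and Karger \cite{HKa} obtained gains that are about quadratic in the message size when the coefficients are paid for. Token forwarding has also been studied against weaker adversaries and offline \cite{DPRSV,Oblivious}, and with respect to message complexity \cite{Cost}.

We borrow several combinatorial tools. The lower bounds use the sunflower lemma \cite{ER} and an adaptive version of the random partition argument behind Tuza's inequality for set pairs \cite{Tuza}. The sampling steps in our algorithms are in the spirit of dependent random choice \cite{FS}. The balancing step in Lemma~\ref{lem:rectangle} is analyzed with a convex potential, as in local balancing for dynamic networks \cite{AL}.

\section{Model and Problem Definition}

\paragraph{Dynamic Networks:}
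There is a set $V$ of $n$ nodes and a graph $G(r)$ on $V$ for each round $r\geq1$. The network is \emph{always $c$-vertex connected} if each $G(r)$ is $c$-vertex connected. It is \emph{$T$-interval connected} if the intersection of any $T$ consecutive graphs is connected. We take $c=1$ unless stated otherwise.

\paragraph{The Token Dissemination Problem:}
Each of $k$ tokens is initially known to at least one node. We write $K_v$ for the set of tokens that $v$ currently knows, and we call a pair $(v,t)$ \emph{missing} if $t\notin K_v$. In round $r$, a scheduler that sees all sets $K_v$ chooses for each node $v$ a message of at most $b$ tokens from $K_v$. The adversary sees the messages and then chooses $G(r)$. Each node learns the tokens sent by its neighbors. The problem is solved when no pair is missing.

Our upper bounds hold for every initial state and are attained by deterministic schedulers. Random choices in their proofs only show that a suitable object exists, and the scheduler can find one by exhaustive search. Our lower bounds hold for every initial state with at least $nk/2$ missing pairs. They apply to every execution against our adversary, and hence also to randomized algorithms.

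Throughout, $L:=\ln n$ and $m:=bT$. We fix a constant $\gamma\in(0,1)$, assume $n^\gamma\leq k\leq n^{1/\gamma}$, and take $n$ sufficiently large. Hidden constants may depend on $\gamma$. They depend on $b$ and $T$ only where these are said to be constant.

\section{Lower Bounds}

\subsection{General Technique}
\label{sec:technique}

Before the first round, we choose a set $\calM$ of node--token pairs by including each pair independently with probability $q$. A token $t$ is \emph{withheld} from $v$ if $(v,t)\in\calM$ and $t\notin K_v$. The potential $\Phi$ is the number of withheld pairs. The adversary may also \emph{release} a pair by deleting it from $\calM$. An edge is \emph{free} in a round if neither endpoint sends a token that is withheld from the other. Free edges do not change $\Phi$.

\begin{lemma}\label{lem:frame}
Suppose that, with probability at least $3/4$, the set $\calM$ allows the adversary to limit the decrease of $\Phi$ to $x\geq1$ in every round. Then every algorithm needs $\Omega(qnk/x)$ rounds.
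\end{lemma}
\begin{proof}
The claim is trivial if $qnk<16$. Otherwise, a Chernoff bound shows that initially $\Phi\geq qnk/4$ with probability at least $1-1/e$. Some $\calM$ therefore has both properties, and $\Phi$ has to reach $0$.
\done\end{proof}

\begin{lemma}\label{lem:density}
Let $\eta\in(0,1)$ be a constant, $q=\eta/6$, and $\ell=\ceil{2\eta^{-1}\log_2(nk)}$. With probability at least $3/4$, we have $\sum_{(v,t)\in\calM}a_va'_t\leq\eta$ for all weights $a_v,a'_t\in[0,1/\ell]$ with $\sum_va_v\leq1$ and $\sum_ta'_t\leq1$.
\end{lemma}
\begin{proof}
The sum is bilinear with nonnegative coefficients, so it is maximized by putting weight $1/\ell$ on $\ell$ nodes and $\ell$ tokens. By a Chernoff bound, a given choice spans more than $\eta\ell^2$ pairs of $\calM$ with probability at most $2^{-\eta\ell^2}\leq(nk)^{-2\ell}$. There are at most $(nk)^\ell$ choices.
\done\end{proof}

An adversary that uses all free edges needs fewer further edges than the free graph has components. So one has to bound the size of a set of nodes with no free edge inside. Lemma~2 of \cite{HK} is used to bound this size by $O(b\log n)$ for $q=\Theta(1/b)$. To see that this fails, let $b=\lfloor n^{1/3}\rfloor$ and fix a set $Y$ of $b$ tokens. For any two tokens of $Y$, a node is paired in $\calM$ with exactly these two tokens of $Y$ with probability $\Theta(b^{-2})$. With high probability, there is such a node for each of the $\binom b2$ choices. If each of these nodes lacks its two tokens and sends the other $b-2$, then no edge between them is free. The proof in \cite{HK} treats the number of withheld tokens that reach a node, summed over the senders, as the size of their union. This is not valid when messages overlap. Our algorithms exploit such overlaps, and the lower bounds below allow for them.

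\subsection{Sending Multiple Tokens per Round}

When $m$ is constant, overlaps can be removed by passing to a sunflower. This argument covers interval connectivity as well. Let $P_r$ be the intersection of the graphs $G(r-T+1),\dots,G(r-1)$. Here graphs before round $1$ are complete, and $P_r$ is complete if $T=1$. It suffices for the adversary to make $G(r)\cap P_r$ connected in every round. Then $P_{r+1}$ is connected too, so this remains possible in the next round.

\begin{theorem}\label{thm:lbconst}
For constant $b$ and $T$, token forwarding in $T$-interval connected networks needs $\Omega(nk/\log^{bT}n)$ rounds.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:density} with $\eta=1/(5m^2)$. Let $G(r)$ consist of all free edges and a minimal set of further edges of $P_r$ that makes $G(r)\cap P_r$ connected. Consider the graph of the edges that were free in each of the last $T$ rounds, including round $r$. Let $S$ contain one node from each of its components. Then $G(r)$ has fewer than $|S|$ non-free edges.

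For $v\in S$, let $J_v$ be the set of pairs $(t,r')$ such that $r'$ is one of these rounds and $v$ sends $t$ in round $r'$. Pad $J_v$ to size $m$ with private dummy elements. Any two nodes of $S$ can be named $u$ and $v$ so that, for some $(t,r')\in J_u$, the token $t$ was withheld from $v$ in round $r'$. This element $(t,r')$ is not in $J_v$, so the sets $J_v$ are distinct.

By the sunflower lemma \cite{ER}, any family of more than $m!\,(\ell-1)^m$ sets of size $m$ contains $\ell$ sets whose pairwise intersections are all equal. Suppose that $\ell$ of the sets $J_v$ have this property. For two of the corresponding nodes, the element $(t,r')$ above is not in the common intersection, so it belongs to only one of the $\ell$ sets. Hence each $(v,t)\in\calM$ accounts for at most $T$ pairs $\set{u,v}$. We obtain at least $\binom\ell2/T>\eta m\ell^2$ pairs of $\calM$ between $\ell$ nodes and at most $m\ell$ tokens. This contradicts Lemma~\ref{lem:density}.

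Thus $|S|\leq m!\,\ell^m$, and $\Phi$ decreases by at most $2b|S|=O(\log^mn)$ per round. Lemma~\ref{lem:frame} gives the claim.
\done\end{proof}

For growing $m$, we need a much sparser set $\calM$. Let $d$ attain the minimum in \eqref{eq:F}, and put
\[
Q=\ceil{8m(m+d)L},\qquad q=n^{-1/d}/Q,\qquad R=\ceil{Q\log_2(k+1)}+4.
\]
Given a set $H$ of at most $Q$ tokens, a node is paired in $\calM$ with at least $d$ of them with probability at most $(Qq)^d=1/n$. This happens for $R$ nodes with probability at most $1/R!\leq2^{1-R}$. There are at most $(k+1)^Q$ sets $H$, so the following holds with probability at least $3/4$.
\begin{quote}
$(*)$\quad For every set $H$ of at most $Q$ tokens, fewer than $R$ nodes are paired in $\calM$ with $d$ or more tokens of $H$.
\end{quote}

\begin{lemma}\label{lem:conflict}
Assume $(*)$. Let $S\subseteq V$. For each $v\in S$, let $I_v$ and $N_v$ be disjoint token sets with $|I_v|\leq m$ and $\set v\times N_v\subseteq\calM$. Suppose that $I_u\cap N_v\neq\emptyset$ or $I_v\cap N_u\neq\emptyset$ for all distinct $u,v\in S$. Then
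\[
|S|\leq s:=e\,(R+2)(m+d+1)\binom{m+d}{d}.
\]
\end{lemma}
\begin{proof}
Let $\alpha=(m+d+1)/m$ and $\beta=(m+d+1)/d$, and put
\[
w^*:=\alpha^m\beta^d\leq e\,\frac{(m+d)^{m+d}}{m^md^d}\leq e\,(m+d+1)\binom{m+d}{d}.
\]
Suppose that $|S|\geq(R+2)w^*$. We grow a token set $H$, initially empty, and delete nodes from $S$. Each remaining node has weight $w_v=\alpha^{|I_v\cap H|}\beta^{|N_v\cap H|}$, and $W$ denotes the total weight. We maintain that $|N_v\cap H|<d$ and $I_u\cap N_v\cap H=\emptyset$ for all remaining $u,v$. In particular, $w_v\leq w^*$.

Assume that $W\geq2w^*$. The products $w_uw_v$ over unordered pairs then sum to at least $(W^2-w^*W)/2\geq W^2/4$. So for some $u$, the nodes $v$ with $I_u\cap N_v\neq\emptyset$ have weight at least $W/4$. Hence there is a token $t\in I_u$ such that the nodes with $t\in N_v$ have weight at least $W/(4m)$. By the invariant, $t\notin H$.

Add $t$ to $H$. With probability $m/(m+d)$, delete all nodes with $t\in N_v$, and otherwise delete all nodes with $t\in I_v$. If $t\in I_v\cup N_v$, the weight of $v$ is multiplied by $1+1/(m+d)$ in expectation. Other weights do not change. So one of the two outcomes multiplies $W$ by at least $1+\delta$, where $\delta=1/(4m(m+d))$. We take that outcome, and we then discard all nodes with $|N_v\cap H|=d$.

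By $(*)$, fewer than $R$ nodes are discarded in the first $Q$ steps, and each has weight at most $w^*$. After $i\leq Q$ steps, we therefore have $W\geq(1+\delta)^i\big((R+2)w^*-Rw^*\big)=2w^*(1+\delta)^i$. So the process does run for $Q$ steps. It ends with $W\geq2w^*e^{\delta Q/2}\geq2nw^*$, which is impossible.
\done\end{proof}

\subsection{Interval Connected Dynamic Networks}

For $T=1$, Lemma~\ref{lem:conflict} bounds the number of components of the free graph. For $T>1$, we want to take as $I_v$ the tokens that $v$ sent in the last $T$ rounds. But $v$ may learn a withheld token during these rounds and then send it, in which case $I_v$ and $N_v$ are not disjoint. The adversary deals with such nodes by attaching them to a fixed node.

\begin{theorem}\label{thm:lbgeneral}
For all $b$ and $T$, token forwarding in $T$-interval connected networks needs at least $nk/\big(F(m)\,(m\log n)^{O(1)}\big)$ rounds.
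\end{theorem}
\begin{proof}
Assume $(*)$ and fix a node $z$. The adversary will create \emph{repair edges}, each of which it keeps for $T$ rounds. A node $v\neq z$ is \emph{marked} in a round if it is incident to a repair edge in that round or learns a withheld token in that round. Let $U_r$ be the set of nodes marked in at least one of the rounds $r-T+1,\dots,r-1$.

Let $G'(r)$ consist of the free edges of round $r$, the edges from $z$ to $U_r$, and the repair edges created in rounds $r-T+1,\dots,r-1$. The adversary obtains $G(r)$ by adding a minimal set of edges of $P_r$ that makes $G(r)\cap P_r$ connected. These are the new repair edges. We call one of them \emph{fresh} if both of its endpoints lie outside $U_r\cup\set z$.

We first count the components of $G'(r)\cap P_r$. For a node $v\notin U_r\cup\set z$, the set $N_v$ of withheld tokens is the same at the start of each of the last $T$ rounds. It is disjoint from the set $I_v$ of tokens that $v$ sent in those rounds. If two such nodes lie in different components, the edge between them was not free in one of the rounds. By Lemma~\ref{lem:conflict}, at most $s$ components contain such a node. The new repair edges form a tree on the components, so at most $s$ fresh edges are created per round.

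Now consider a component $C\subseteq U_r$. For $v\in C$, let $r_v$ be the last round before $r$ with $v\notin U_{r_v}$. We have $r_v\geq r-T+1$, since otherwise the edge $\set{z,v}$ would be in $G'(r)\cap P_r$. Choose $v\in C$ with minimal $r_v$. This node was marked in round $r_v$, although all its edges in $G'(r_v)$ were free and none was a repair edge. So a repair edge $\set{u,v}$ was created in round $r_v$. This edge belongs to $P_{r_v}$ and is kept through round $r$. Hence $u\in C$ and $r_u\leq r_v$. By minimality $r_u=r_v$, so the edge is fresh. Thus $C$ contains a fresh edge from the preceding $T-1$ rounds.

Including the component of $z$, there are at most $s+(T-1)s+1$ components. So at most $sT$ repair edges are created per round, and at most $sT^2$ are present in any round.

It remains to bound $|U_r|$. At most $2dsT^3$ nodes were incident to a repair edge in the preceding $dT$ rounds. Let $v$ be any other node of $U_r$. It learned a withheld token in some round $r'$ with $r-T<r'<r$. It can only have done so from $z$, and only because $v\in U_{r'}$. Repeating this argument $d$ times shows that $v$ learned $d$ withheld tokens from $z$ in the preceding $dT$ rounds. In those rounds $z$ sent at most $md\leq Q$ tokens. By $(*)$, there are fewer than $R$ such nodes $v$.

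Each round therefore has $O(dsT^3)$ non-free edges, and each of them decreases $\Phi$ by at most $2b$. Lemma~\ref{lem:frame} gives a lower bound of $\Omega(qnk/(bdsT^3))$ rounds, which is the claim.
\done\end{proof}

\subsection{Vertex Connectivity}

Let $b=T=1$, and assume the conclusion of Lemma~\ref{lem:density} for $\eta=1/10$. Fix the messages of a round. A \emph{class} is the set of nodes that send a given token. Silent nodes are regarded as sending a dummy token that is never withheld. All edges inside a class are free. For a nonempty set $X\subseteq V$, call a token \emph{frequent in $X$} if more than $|X|/\ell$ nodes of $X$ send it. Lemma~\ref{lem:density} has two direct consequences.
\begin{itemize}
\item[(a)] There are fewer than $\ell$ nodes $v\in V$ for which more than $|X|/10$ nodes of $X$ send a token that is withheld from $v$ and not frequent in $X$.
\item[(b)] If $|X|\geq\ell$, fewer than $\ell$ tokens are withheld from more than $|X|/10$ nodes of $X$.
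\end{itemize}

\begin{lemma}\label{lem:lowdegree}
Let $a\geq1$. If $X$ has at most $a$ nodes in each class and every node of $X$ has fewer than $c$ free neighbors in $X$, then $|X|\leq2c+2a\ell$.
\end{lemma}
\begin{proof}
Otherwise no token is frequent in $X$. Fewer than $\ell+a\ell$ nodes of $X$ are exceptional in (a) or send a token that is exceptional in (b). Any other node of $X$ has at least $0.8|X|-1\geq c$ free neighbors in $X$.
\done\end{proof}

\begin{theorem}\label{thm:lbconn}
For $b=1$ and $c\leq n/5$, token forwarding in always $c$-vertex connected networks needs $\Omega(nk/(c\log n))$ rounds.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:frame}, it suffices to make the free graph of each round $c$-vertex connected by releasing $O(c\ell)$ pairs.

List the nodes class by class, with larger classes first, and let $H$ consist of the first $5c$ nodes. Suppose that $H$ meets $j$ classes. Let $a$ be the minimum of $c$ and the size of the $j$th class. Then $ja\leq6c$. As in \cite{HK}, we repeatedly set aside a node with many free neighbors: here, a node of $V\setminus H$ that has at least $c$ free neighbors among the remaining nodes of $V\setminus H$. Let $U$ be what is left of $V\setminus H$. It has at most $a$ nodes in each class, so $|U|\leq2c+2a\ell$ by Lemma~\ref{lem:lowdegree}. The same lemma, applied to one node per class, shows that $U$ sends at most $2c+2\ell$ distinct tokens. We release pairs in three steps.
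\begin{enumerate}
\item Release the tokens that are frequent in $H$ to all nodes of $H\cup U$. This costs at most $\min\set{j,\ell}\cdot(7c+2a\ell)\leq19c\ell$.
\item Release all tokens sent in $H$ to the nodes that are exceptional in (a) for $X=H$. This costs at most $5c\ell$.
\item Release to all of $H$ each token that is sent in $H\cup U$ and withheld from more than $|H|/10$ nodes of $H$. If $5c\geq\ell$, there are fewer than $\ell$ such tokens by (b). Otherwise there are at most $7c+2\ell\leq4\ell$. This costs at most $20c\ell$.
\end{enumerate}
Now each node of $H\cup U$ has at most $|H|/5=c$ non-free edges to $H$. In the free graph, two nonadjacent nodes of $H$ thus have at least $3c$ common neighbors in $H$, so $H$ induces a $c$-vertex connected graph. Adding a node with at least $c$ neighbors preserves $c$-vertex connectivity. We add the nodes of $U$, and then the nodes that were set aside, in reverse order.
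\done\end{proof}

\section{Upper Bounds}

\subsection{General Technique}

It suffices to treat $T=1$. In a $T$-interval connected network, we simulate one round with messages of $bT$ tokens by $T$ actual rounds. The edges that are present in all of these rounds form a connected graph and deliver whole messages. Other edges may deliver additional tokens, and all arguments below remain valid when this happens.

The \emph{gain} of a sequence of rounds is the decrease in the number of missing pairs. A \emph{phase of rate $\rho$} is a strategy that starts from the current state and, against every adversary, stops after some number $\tau\geq1$ of rounds with gain at least $\rho\tau$. Flooding a token that is still missing somewhere has rate $1$. Suppose that for every $q\geq q_0$, each state with at least $qnk$ missing pairs has a phase of rate $\rho(q)$. The phases that start with between $qnk$ and $2qnk$ missing pairs have total gain at most $2qnk$. So at most $q_0nk$ pairs are missing after
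\begin{equation}\label{eq:time}
\sum_{q=2^iq_0<1,\ i\geq0}\frac{2qnk}{\rho(q)}
\end{equation}
rounds. Flooding then finishes in $q_0nk$ rounds, and in $q_0nk/c+k$ rounds if the network is always $c$-vertex connected.

The three lemmas of this subsection apply to always $c$-vertex connected networks for any $c\geq1$. Let $I_1,\dots,I_s$ be disjoint nonempty sets of at most $b$ tokens each. Let $C_i$ be the set of nodes $v$ for which $i$ is the least index with $I_i\subseteq K_v$. We call $I_1,\dots,I_s$ a \emph{chain} if $|C_i|\geq c$ for all $i$.

\begin{lemma}\label{lem:chain}
If there is a chain of length $s\geq2$, a single round can gain $cs/2$.
\end{lemma}
\begin{proof}
The nodes of $C_i$ send $I_i$. The remaining nodes form a set $C_{s+1}$ and are silent. If an edge joins $C_i$ to $C_j$ with $i<j$, its endpoint in $C_j$ learns a token of $I_i$. By Menger's theorem, for each $i\leq s$ there are $c$ disjoint edges between $C_i$ and its complement. They yield $c$ distinct learned pairs. A learned pair in $C_j\times I_i$ is counted only for the indices $i$ and $j$.
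\done\end{proof}

\begin{lemma}\label{lem:thin}
Let $\rho,g\geq1$, and let $t_1,\dots,t_M$ be distinct tokens with $M\geq16\rho g$. Suppose that for each $i$ there are $2c$ nodes that know $t_i$ and at most $g$ of the tokens $t_1,\dots,t_{i-1}$. Then a single round can gain $c\rho$.
\end{lemma}
\begin{proof}
Select each token independently with probability $4\rho/M$. Each of the $2c$ nodes given for $t_i$ knows an earlier selected token with probability at most $1/4$. So with probability at least $1/2$, at least $c$ of them know none. The selected tokens for which this happens form a chain of expected length at least $2\rho$. Apply Lemma~\ref{lem:chain}.
\done\end{proof}

A state need not contain a long chain. The next lemma handles the obstacle, which is a large set of nodes that all lack the same tokens. The algorithm first spreads these tokens evenly over the nodes, and then gains quickly for long enough to pay for that.

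\begin{lemma}\label{lem:rectangle}
There is a constant $\rho_0$ such that the following holds for every integer $\rho\geq\rho_0$. If there are $\rho^{12}$ tokens and $c\rho^{12}$ nodes that know none of them, then there is a phase of rate $c\rho$.
\end{lemma}
\begin{proof}
Let $g=\rho^3$ and $r=32\rho g$, and let $B$ consist of $r$ of the tokens. Call a node \emph{light} if it knows at most $g$ tokens of the current set $B$. While some token of $B$ is known to $2c$ light nodes, delete it from $B$. If $16\rho g$ tokens are deleted, we apply Lemma~\ref{lem:thin} to them in reverse order and are done. Otherwise the process stops with $|B|>16\rho g$. Fix $A$ to be the set of light nodes at this point, and put $a=|A|\geq c\rho^{12}\geq cgr^2$. At most $2cr\leq a$ pairs of $A\times B$ are known.

\emph{Balancing.} A \emph{labeling} gives each node of $A$ either a token of $B$ that it knows or the label $\bot$. The \emph{load} of a label is the number of nodes that have it. In each round, we use a labeling that minimizes the sum $\Psi$ of the squared loads. Each node of $A$ sends its label, where $\bot$ means silence. Each node outside $A$ sends a token of least load among those it knows in $B$. The \emph{height} of a node is the load of what it sends, and a node is \emph{low} if its height is at most $a/g$.

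All nodes outside $A$ are low, since they know more than $g$ tokens of $B$. A low node also exists if $A=V$. Indeed, some token has load at most $a/|B|$, and by the minimality of $\Psi$, a node that knows it has height at most $a/|B|+1\leq a/g$.

Suppose that the largest load $x$ exceeds $4a/g$. Then at least $c$ nodes have height $x$. By Menger's theorem, the graph of the round has paths from $c$ of them to one low node that are disjoint except at that node. Follow each path up to its first low node. Whenever the path steps from a node $v$ to a node $u$ whose height is smaller than all earlier heights on the path, relabel $v$ with what $u$ sent. All these nodes $v$ are distinct and lie in $A$, so we obtain a valid labeling for the next round. Each path causes at most $r$ relabelings, and their height differences sum to at least $x-a/g$. Hence $\Psi$ changes by at most
\[
-2c(x-a/g)+2(cr)^2\ \leq\ -2cx+4ca/g\ \leq\ -cx\ \leq\ -c\Psi/a.
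\]
Initially $\Psi\leq a^2$, and $\Psi>(a/g)^2$ as long as $x>4a/g$. So all loads are at most $4a/g$ after $\tau_1\leq2(a/c)\ln g+1\leq7(a/c)\ln\rho$ rounds.

\emph{Using the balanced labels.} Fix the final labeling. Suppose that at most $16a\rho\ln\rho$ pairs of $A\times B$ are known. Then at least $a/2$ nodes of $A$ know at most $32\rho\ln\rho$ tokens of $B$. The number of tokens that label at least $2c$ of these nodes is at least
\[
\frac{a/2-4a/g-2cr}{4a/g}\ \geq\ \frac g{10}\ \geq\ 16\cdot2\rho\cdot32\rho\ln\rho.
\]
By Lemma~\ref{lem:thin}, the next round can gain $2c\rho$. We repeat this until more than $16a\rho\ln\rho$ pairs of $A\times B$ are known, say for $\tau_2\geq0$ rounds. The gain of the whole phase is at least $2c\rho\tau_2$. It is also at least $16a\rho\ln\rho-a\geq2c\rho\tau_1$. So it is at least $c\rho(\tau_1+\tau_2)$.
\done\end{proof}

\subsection{One Token per Round and Vertex Connectivity}

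\begin{theorem}\label{thm:ubone}
For $b=1$ and $1\leq c\leq n^{1-\gamma}$, token forwarding in always $c$-vertex connected networks can be completed in $O(nk/(c\log n))$ rounds.
\end{theorem}
\begin{proof}
Let $\rho=\ceil L$, and suppose that $qnk$ or more pairs are missing, where $q\geq1/L$. Let $W$ be the set of nodes that lack at least $qk/2$ tokens, so $|W|\geq qn/2$. We build a chain of single tokens and shrink $W$, as long as $|W|\geq2c\rho^{12}$.

At least $qk/4\geq\rho^{12}$ tokens are each unknown to at least $q|W|/4$ nodes of $W$. If one of them is known to $c$ nodes of $W$, we append it to the chain and remove from $W$ all nodes that know it. Otherwise we take $\rho^{12}$ of these tokens. At least $c\rho^{12}$ nodes of $W$ know none of them, and Lemma~\ref{lem:rectangle} gives a phase of rate $c\rho$.

If the second case never occurs, the final length $s$ of the chain satisfies $(q/4)^s\,qn/2<2c\rho^{12}$, so $s=\Omega(L/\ln(4/q))$. By Lemma~\ref{lem:chain}, we have $\rho(q)=\Omega(c\sqrt q\,L)$ in either case. The claim follows from \eqref{eq:time} with $q_0=1/L$.
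\done\end{proof}

\subsection{Sending Many Tokens per Round}

From now on, $c=1$ and $b\geq2$. Consider a list of nonempty token sets, which we call \emph{bundles}. Bundles may overlap, and we distinguish them by their position in the list. A node \emph{knows} a bundle if it knows at least one token in it, and it \emph{sends} the bundle by sending such a token. The \emph{trace} $\sigma_v$ is the set of bundles that $v$ knows. For a proper subset $\sigma$ of the bundles, let
\[
D(\sigma):=\set{v\in V:\sigma_v\subseteq\sigma}.
\]
This set never grows, and it is not all of $V$ because every token is known somewhere. Connectivity gives the following fact.

\begin{proposition}\label{prop:trace}
If in each of $\mu$ rounds every node currently outside $D(\sigma)$ sends a bundle outside $\sigma$, and $|D(\sigma)|\leq\mu$ at the start, then $D(\sigma)$ is empty at the end.
\end{proposition}

One choice of messages can satisfy this condition for many sets $\sigma$ at once. Let $j=b-1$. If every node sends $b$ bundles of its current trace, or its whole trace if that is smaller, then the condition holds for all $\sigma$ with $|\sigma|\leq j$. We call this \emph{flooding the list}.

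A pair $(X,B)$ of a nonempty node set and a nonempty token set is a \emph{$p$-block} if each node of $X$ knows at most $p|B|$ tokens of $B$. Given a block, we find either a list that is worth flooding or a sparser block.

\begin{lemma}\label{lem:sample}
Let $(X,B)$ be a $(1-y)$-block with $y>0$, let $h\geq1$ be an integer, and let $p\in(0,1)$. Then there is a phase of rate $\Omega\big(\binom{h+j}{j}p^j/L\big)$, or there is a $p$-block $(X',B')$ with $|X'|\geq y^h|X|/4$ and $|B'|\geq y|B|$.
\end{lemma}
\begin{proof}
For $Z\in B^h$, let $A(Z)$ be the set of nodes in $V$ that know no token of $Z$. Choose $v\in X$ uniformly, and then choose $Z\in(B\setminus K_v)^h$ uniformly. Each $Z$ has probability at most $|A(Z)|/(|X|\,y^h|B|^h)$. So with probability at least $1/2$, we have $|A(Z)|>y^h|X|/2$. Fix a node $v$ for which this holds with conditional probability at least $1/2$. Let $B'=B\setminus K_v$, and let $X'$ be the set of all nodes that know at most $p|B'|$ tokens of $B'$. We may assume that $|X'|<y^h|X|/4$.

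Draw a list of $h+j$ single tokens independently and uniformly from $B'$. For a set $\sigma$ of $j$ positions, $D(\sigma)=A(Z)$, where $Z$ consists of the other $h$ tokens. With probability at least $1/2$, more than half of $D(\sigma)$ lies outside $X'$. Given $Z$, each node of $D(\sigma)\setminus X'$ has trace exactly $\sigma$ with probability at least $p^j$. Summing over $\sigma$ shows that some list satisfies
\[
\sum_{u\,:\,|\sigma_u|=j}\frac1{|D(\sigma_u)|}\ \geq\ \frac14\binom{h+j}{j}p^j.
\]
For some power of two $\mu$, the nodes with $\mu/2<|D(\sigma_u)|\leq\mu$ contribute an $\Omega(1/L)$ fraction of this sum. So there are $\Omega\big(\mu\binom{h+j}{j}p^j/L\big)$ such nodes. By Proposition~\ref{prop:trace}, each of them learns a token if we flood the list for $\mu$ rounds.
\done\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\rho\geq\max\set{\rho_0,j}$ be an integer. If there is a $p$-block $(X,B)$ with $p^j\leq1/(8\rho)$ and $|X|,|B|\geq\rho^{14}$, then there is a phase of rate $\rho$.
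\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rectangle}, we may assume that any $\rho^{12}$ nodes have fewer than $\rho^{12}$ missing tokens in common. We build a chain $I_1,\dots,I_{2\rho}$. To construct $I_i$, start with $I_i=\emptyset$, and let $W$ be the set of nodes of $X$ that know none of $I_1,\dots,I_{i-1}$ completely. We will have $|W|\geq|X|/2$ at this point.

Repeat the following while $|I_i|<j$ and $|W|\geq\rho^{12}$. At most $\rho^{12}+2\rho j\leq|B|/(2j)$ tokens of $B$ have been used before or are unknown to all of $W$. By averaging, some other token of $B$ is known to at most a $p/(1-1/(2j))$ fraction of $W$. Add it to $I_i$, and keep in $W$ only the nodes that know it.

At the end, $W=C_i\cap X$ is nonempty, and $|W|\leq\max\set{\rho^{12},2p^j|X|}\leq|X|/(4\rho)$. So at least half of $X$ does remain available in all $2\rho$ steps. Lemma~\ref{lem:chain} gives the claim.
\done\end{proof}

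\begin{lemma}\label{lem:iterate}
There is a constant $C\geq2$ with the following property. Let $d\geq1$ be an integer and $\Gamma=\binom{d+j}{j}$. Suppose that at least $qnk$ pairs are missing, where $q\geq(bd)^Cn^{-1/(d+1)}$ and $qk\geq\Gamma^C$. Then there is a phase of rate $\Omega(\Gamma/L)$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma\geq\rho_0$, since otherwise rate $1$ suffices. Note that $\max\set{b,d+1}\leq\Gamma\leq\min\set{b^d,(d+1)^j}$. Define
\[
h_i=2^id,\qquad\Gamma_i=\binom{h_i+j}{j},\qquad p_i=\Big(\frac{\Gamma}{2\Gamma_i}\Big)^{1/j},
\]
and let $i^*$ be the least index with $\Gamma_{i^*}\geq4\Gamma^2$. As $\Gamma_i\geq(h_i/j)^j$, we have $i^*=O(\ln(bd))$.

At least $qn/2$ nodes form a $(1-q/2)$-block with the set of all tokens. Starting from this block, apply Lemma~\ref{lem:sample} with $(h,p)=(h_i,p_i)$ for $i=0,\dots,i^*$. If some application yields a phase, its rate is $\Omega(\Gamma/L)$. Otherwise we reach a $p_{i^*}$-block $(X,B)$, where $p_{i^*}^j\leq1/(8\Gamma)$. We bound its size from below.

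We have $1-p_0\geq1/(2j)$. For $i\geq1$, we have $p_i\leq(d+j)/(h_i+j)$ and $\Gamma_i/\Gamma_{i-1}\geq(1+j/h_i)^{h_i/2}$. Therefore
\[
h_i\ln\frac1{1-p_i}\ \leq\ h_i\ln\Big(1+\frac j{h_i}\Big)+h_i\ln\frac{h_i}{h_i-d}\ \leq\ 2\ln\frac{\Gamma_i}{\Gamma_{i-1}}+2d.
\]
The sum telescopes, and $\Gamma_{i^*-1}<4\Gamma^2$, so
\[
\sum_{i<i^*}h_{i+1}\ln\frac1{1-p_i}\ \leq\ 2d\ln(2j)+4\ln(4\Gamma)+4di^*\ =\ O(d\ln(bd)).
\]
It follows that $|X|\geq nq^{d+1}(bd)^{-O(d)}$. Since $h_{i+1}\geq d$, it also follows that $|B|\geq qk\,(bd)^{-O(1)}$. For large $C$, both sizes are at least $\Gamma^{14}$, and Lemma~\ref{lem:sparse} applies with $\rho=\Gamma$.
\done\end{proof}

\begin{theorem}\label{thm:ubgeneral}
For all $b$ and $T$, token forwarding in $T$-interval connected networks can be completed in $nk\,(m\log n)^{O(1)}/F(m)$ rounds.
\end{theorem}
\begin{proof}
By the simulation, and since $F(1)=O(L)$, we may assume that $T=1$ and $b\geq2$. Write $F=F(b)$. Suppose first that $k<(bF)^{C+1}$. With the constant $d'=\ceil{2(C+1)/\gamma}$, we have $F\leq n^{1/d'}(b+1)^{d'}$, and so $n^{\gamma/2}\leq b^{O(1)}$. Then $F\leq b^{O(1)}$, and flooding suffices. So assume that $k\geq(bF)^{C+1}$.

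Let $q\geq1/F$ and $P=(bL)^C$, and put $d=\lfloor L/\ln(P/q)\rfloor-1$. Then $1\leq d+2\leq L$ and $n^{1/(d+2)}<P/q$. By \eqref{eq:F}, $\binom{b+d+2}{b}\geq qF/P$. If $d\leq0$, then $qF\leq(b+1)^2P$, and we use a phase of rate $1$. Otherwise $q\geq Pn^{-1/(d+1)}$ and
\[
\Gamma=\binom{d+j}{j}\ \geq\ \frac{qF}{(b+1)^2(d+1)P}.
\]
If $\Gamma>F$, we decrease $d$ to the least positive value for which $\Gamma\geq F$. Now $\Gamma\leq bF$, so Lemma~\ref{lem:iterate} applies. In all cases $\rho(q)\geq qF/(bL)^{O(1)}$, and the claim follows from \eqref{eq:time} with $q_0=1/F$.
\done\end{proof}

For $m\geq L$, the estimates $(m/L)^d\leq\binom{m+d}{d}\leq(m+1)^d$ give
\[
2\sqrt{L\ln(m/L)}\ \leq\ \ln F(m)\ \leq\ 2\sqrt{L\ln(m+1)}+\ln(m+1).
\]
Together with Theorems~\ref{thm:lbgeneral} and~\ref{thm:ubgeneral}, this yields the asymptotic forms in the introduction.

\subsection{Sending a Constant Number of Tokens per Round}

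For constant $b$, the preceding argument is wasteful in three ways. It uses traces of size only $b-1$, it loses a logarithmic factor in choosing $\mu$, and it passes through $\Theta(\log\log n)$ levels of sparsity, each of which shrinks the block. We avoid the second loss by an extremal choice of the token set. We avoid the other two by a phase with two stages, which becomes faster as the block becomes sparser.

\begin{lemma}\label{lem:const}
Let $b\geq2$ be constant. If at least $qnk$ pairs are missing, where $q\geq L^{-b}$, then there is a phase of rate $\Omega(\sqrt q\,L^b)$.
\end{lemma}
\begin{proof}
\emph{Choosing the token set.} Put $\delta=1/(36b)$, $\eps=\gamma\delta/2$, and $\lambda=\ln(e/q)$. Let $H$ be the largest power of two such that $h_0:=(b+1)H\leq\eps L/(3\lambda)$. Then $H=\Theta(L/\lambda)$. For a nonempty token set $B$, define
\[
f(B,h)=\sum_{v\in V}\Big(\frac{|B\setminus K_v|}{|B|}\Big)^h,\qquad\text{and let}\qquad g(h)=\max_B\ \Big(\frac{|B|}k\Big)^\delta f(B,h).
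\]
By Jensen's inequality, $g(h_0)\geq nq^{h_0}\geq n^{1-\eps/3}$. Let $i\geq0$ be the least index such that, with $h=2^ih_0$ and $\theta=(i+1)^{-2}$,
\[
h\geq L^{13b}\qquad\text{or}\qquad g(2h)\leq n^{-\theta\eps/3}g(h).
\]
Then $i=O(\ln L)$, and $g(h)\geq n^{1-\eps}$ because $\sum_{l\geq1}l^{-2}<2$. Fix a set $B$ that attains $g(h)$, and write $f=f(B,h)$. We have $f\geq n^{1-\eps}$ and $|B|\geq kn^{-\eps/\delta}\geq n^{\gamma/2}$.

Let $y_v$ be the fraction of $B$ that is unknown to $v$, and let $y_{uv}$ be the fraction unknown to both $u$ and $v$. Nodes with $y_v=0$ contribute nothing to the sums below. Write $y_v^h=e^{-x_v}$, and let $\nu(v)=y_v^h/f$, which is a probability distribution on the nodes. Since $12\lambda h_0\geq2\eps L$, the nodes with $x_v>12\lambda h_0$ have $\nu$-measure at most $n^{-\eps}$.

Suppose that $h\geq L^{13b}$. At least $f/2$ nodes have $x_v\leq12\lambda h_0\leq L$, and each of them knows at most an $L/h$ fraction of $B$. Any $\lceil L^b\rceil^{12}$ of them together know at most half of $B$. Lemma~\ref{lem:rectangle} then gives a phase of rate $L^b$.

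So assume that $h<L^{13b}$. Then $\E_\nu[e^{-x_v}]=f(B,2h)/f\leq g(2h)/g(h)\leq e^{-\theta h_0}$. By Markov's inequality, the nodes with $x_v<\theta h_0/2$ have $\nu$-measure at most $e^{-\theta h_0/2}$. Call $v$ \emph{typical} if
\[
\theta h_0/2\leq x_v\leq12\lambda h_0.
\]
The typical nodes have $\nu$-measure at least $1-1/L$.

\emph{Correlations.} Put
\[
\omega_{uv}=\Big(\frac{y_{uv}}{y_uy_v}\Big)^h,\qquad\Lambda=\exp\Big(\frac{\lambda}{3b\,2^i}\Big),\qquad\kappa=2^{\lfloor i/(39b^2)\rfloor}.
\]
Note that $\Lambda\leq(e/q)^{1/(3b)}=O(L^{1/3})$ and $\kappa\leq L^{1/(3b)}$. We compare $B$ with $B\setminus K_v$ in the definition of $g(h)$. For typical $v$, this gives
\begin{equation}\label{eq:extremal}
\E_{u\sim\nu}[\omega_{uv}]=\frac{f(B\setminus K_v,h)}f\leq y_v^{-\delta}\leq\Lambda.
\end{equation}
Next, draw $h/2$ independent uniform tokens from $B$, and let $\xi$ be the sum of $y_v^{h/2}/f$ over the typical nodes $v$ that know none of them. Then
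\[
\sum_{u,v\text{ typical}}\nu(u)\nu(v)\sqrt{\omega_{uv}}=\E[\xi^2]\geq\E[\xi]^2=\Big(\sum_{v\text{ typical}}\nu(v)\Big)^2.
\]
Let $\nu'$ be $\nu$ conditioned on the typical nodes. For independent $u\sim\nu$ and $v\sim\nu'$, we obtain $\E[\sqrt{\omega_{uv}}]\geq1-1/L$. If $\omega>4$, then $\omega\leq4(\sqrt\omega-1)^2$. Using \eqref{eq:extremal} and $\Lambda-1\leq\Lambda\ln\Lambda$, we conclude that
\begin{equation}\label{eq:close}
\E\big[\omega_{uv}\,\mathbf 1(\omega_{uv}>4)\big]\leq4(\Lambda-1+2/L)=O(\Lambda\lambda/\kappa).
\end{equation}

\emph{Choosing the bundles.} We form $b+1$ groups of bundles from independent uniform tokens of $B$. One group has $H+1$ \emph{coarse} bundles of $2^i$ draws each. Each of the other $b$ groups has $\kappa H+1$ \emph{fine} bundles of $w=2^i/\kappa$ draws each. A \emph{transversal} $\sigma$ consists of one bundle from each group. Exactly $h$ draws lie outside it. Let $D^+(\sigma)$ be the set of nodes in $D(\sigma)$ that know a fine bundle.

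A node $v$ knows a given fine bundle with probability $\pi_v=1-e^{-x_v/(\kappa h_0)}$. If $v$ is typical, then $\theta/(4\kappa)\leq\pi_v\leq12\lambda/\kappa$, and $v$ knows a given coarse bundle with probability at least $\theta/4$. There are at least $\kappa^bH^{b+1}$ transversals. So the trace of a typical node $v$ is a transversal with probability at least $y_v^h(\theta H/4)^{b+1}$.

Condition on the event that the trace of a typical node $v$ is the transversal $\sigma$. The bundles remain independent, and a node $u$ lies in $D(\sigma)$ with probability $(y_{uv}/y_v)^h=f\nu(u)\omega_{uv}$. By \eqref{eq:extremal}, $\E|D(\sigma)|\leq\Lambda f$. If $u$ is typical and $\omega_{uv}\leq4$, then $u$ knows a given fine bundle of $\sigma$ with probability
\[
\pi_u+\frac{y_{uv}^w-(y_uy_v)^w}{\pi_v}\ \leq\ \pi_u+\frac{4^{1/(\kappa h_0)}-1}{\pi_v}\ \leq\ \frac{12\lambda}\kappa+\frac{12}{\theta h_0}\ =\ O(\lambda/\kappa).
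\]
These nodes $u$ contribute $O(\lambda f/\kappa)$ to $\E|D^+(\sigma)|$. The other nodes with $\omega_{uv}\leq4$ contribute at most $4f/L$. With \eqref{eq:close}, the average of $\E|D^+(\sigma)|$ over $v\sim\nu'$ is $O(\Lambda\lambda f/\kappa)$.

Let $\mu=\ceil{4\Lambda f}$ and $\mu'=\ceil{C'\Lambda\lambda f/\kappa}$ for a large constant $C'$. Call a node \emph{good} if its trace is a transversal $\sigma$ with $|D(\sigma)|\leq\mu$ and $|D^+(\sigma)|\leq\mu'$. By Markov's inequality, the nodes $v$ with $\E|D^+(\sigma)|\leq\mu'/4$ have $\nu'$-measure at least $1/2$. Each of them is good with conditional probability at least $1/2$. So we can fix bundles for which the number of good nodes is
\begin{equation}\label{eq:good}
\Omega\big((\theta H)^{b+1}f\big).
\end{equation}
From now on, goodness and the sets $D_0(\sigma):=D(\sigma)$ and $D^+(\sigma)$ refer to the state before the phase.

\emph{The phase.} In the first stage, we flood the list for $\mu$ rounds. In the second stage, we spend $(b+1)\mu'$ rounds on each coarse bundle $Y$. In these rounds, every node follows the first applicable rule:
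\begin{enumerate}
\item If it knows a coarse bundle other than $Y$, it sends that bundle.
\item If it knows two fine bundles of the same group, it sends both.
\item Otherwise it sends all fine bundles that it knows, of which there are at most $b$.
\end{enumerate}
These messages satisfy the condition of Proposition~\ref{prop:trace} for all transversals that contain $Y$.

Consider a coarse bundle $Y$ in the trace of some good node. Then $|D_0(\set Y)|\leq\mu$, so $D(\set Y)$ is empty after the first stage. At that time, assign to each node of $D_0(\set Y)$ one fine bundle that it knows, if there is any. Call a fine bundle \emph{$Y$-heavy} if it is assigned to more than $\mu'$ of these nodes. There are at most $\mu/\mu'$ such bundles.

Let $\sigma\ni Y$ be the trace of a good node, and suppose that $\sigma$ contains no $Y$-heavy bundle. We have $D_0(\sigma)=D^+(\sigma)\cup D_0(\set Y)$. A node of $D_0(\set Y)$ that is still in $D(\sigma)$ after the first stage was assigned a fine bundle of $\sigma$. So $|D(\sigma)|\leq\mu'+b\mu'$ at that time, and the second stage empties $D(\sigma)$. In particular, the good node learns a token.

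Each transversal is the trace of at most $\mu'$ good nodes. So the number of good nodes whose trace contains a coarse bundle $Y$ and a $Y$-heavy bundle is at most
\[
(H+1)\cdot\frac\mu{\mu'}\cdot(\kappa H+1)^{b-1}\cdot\mu'=O(\Lambda\kappa^{b-1}H^bf)=O(L^{2/3}H^bf).
\]
This is negligible compared with \eqref{eq:good}, because $\theta^{b+1}H=L^{1-o(1)}$. The phase lasts $\mu+(H+1)(b+1)\mu'=O(\Lambda fL/\kappa)$ rounds. Its rate is therefore
\[
\Omega\Big(\frac{\kappa\,\theta^{b+1}}{\Lambda\,\lambda^{b+1}}\,L^b\Big).
\]
Finally, $\kappa\theta^{b+1}=\Omega(1)$ because $\kappa$ grows exponentially in $i$, and $\Lambda\lambda^{b+1}=O(q^{-1/2})$.
\done\end{proof}

\begin{theorem}\label{thm:ubconst}
For constant $b$ and $T$, token forwarding in $T$-interval connected networks can be completed in $O(nk/\log^{bT}n)$ rounds.
\end{theorem}
\begin{proof}
By the simulation, we may assume that $T=1$. The case $b=1$ is Theorem~\ref{thm:ubone}. For $b\geq2$, use Lemma~\ref{lem:const} in \eqref{eq:time} with $q_0=L^{-b}$.
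\done\end{proof}

\end{document}
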